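\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Coinvariants and fusion product in type $E_6$]
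{The alternating sum formula for spaces of coinvariants fails in type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Loktev conjectured that the character of a filtered space of
coinvariants of an integrable module is an alternating sum of graded
multiplicities in a fusion product. Feigin, Jimbo, Kedem, Loktev and Miwa
proved this formula, graded by degree and weight, for $\Sl_2$.
We show that it does not extend to all simple Lie algebras.
For $E_6$ and any four distinct points, it fails at level $24$ and at every
level $k\ge 26$, in an explicit coefficient. The failure comes from a
component of level $3m$ in the socle of a fusion product of four
irreducible modules of level $2m$.
\end{abstract}
\maketitle

\section{Introduction}

The dimension of a space of conformal blocks on the projective line is an
alternating sum, over the affine Weyl group, of tensor product
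multiplicities. Teleman \cite{T} explained this by a vanishing theorem for
Lie algebra cohomology. Feigin and Loktev \cite{FL} observed that the spaces
on both sides carry natural filtrations, and proposed that the identity holds
for the associated graded spaces. This `quantum Verlinde rule' is their main
conjecture (\cite{FL}, Conjecture 3.5). We recall it in the bigraded form in
which it was proved for $\Sl_2$ in \cite{FJKLM2}.

Let $\g$ be a simple Lie algebra with highest root $\theta$, Weyl group $W$,
coroot lattice $Q$ and dual Coxeter number $h^\vee$. We normalize the
invariant form by $(\theta,\theta)=2$. Let $V(\lambda)$ be the irreducible
module with highest weight $\lambda$ and highest weight vector $v_\lambda$.
We call $(\lambda,\theta)$ its level. Set
\[
W_r=\bigoplus_{(\lambda,\theta)\le r}V(\lambda),\qquad
w_r=\sum_{(\lambda,\theta)\le r}v_\lambda .
\]
Fix a level $k$, integers $r_1,\dots,r_N\le k$ and distinct complex numbers
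$z_1,\dots,z_N$. The tensor product of evaluation modules
$M=W_{r_1}(z_1)\otimes\cdots\otimes W_{r_N}(z_N)$ is generated over $\g[t]$
by $w=w_{r_1}\otimes\cdots\otimes w_{r_N}$. It is filtered by
$F^dM=U(\g[t])_{\le d}\,w$, where we count the degree in $t$. The associated
graded module is the fusion product. We have $M=\bigoplus_\Lambda M_\Lambda$,
where $M_\Lambda$ is the sum of the products $\bigotimes_iV(\lambda_i)$ with
$\sum_i\lambda_i=\Lambda$. Put
\[
X_\mu=\sum_{d,\Lambda}\,[\gr^dM_\Lambda:V(\mu)]\;q^de^\Lambda .
\]

For a dominant weight $\nu$ of level at most $k$, let $L_\nu$ be the
integrable level $k$ module placed at $\infty$ whose degree zero part is
$V(\nu)^*$. Consider the space of coinvariants
\begin{equation}\label{coinv}
\Cc_\nu=(L_\nu\otimes M)/\g[t](L_\nu\otimes M).
\end{equation}
It is graded by $\Lambda$, and filtered by the images of
$(L_\nu)_{\le d}\otimes w$. By the equivalence theorem (\cite{FJKLM1},
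Theorem 3.6), it is the quotient of $L_\nu$ by a fusion right ideal. When
all $r_i=k$, it is the space of coinvariants of $L_\nu$ for the Lie algebra
$\{x\in\g[t]\mid x(z_i)\in\gn_+\text{ for all }i\}$, and $-\Lambda$ is the
weight. With $\kappa=k+h^\vee$, the alternating sum formula reads
\begin{equation}\label{ALT}
\ch\gr\Cc_\nu=\sum_\mu(\det\sigma)\,q^{d(\mu)}X_\mu,\qquad
d(\mu)=\frac{|\mu+\rho|^2-|\nu+\rho|^2}{2\kappa}.
\end{equation}
The sum is over the dominant weights $\mu$ such that
$\mu+\rho\in\sigma(\nu+\rho)+\kappa Q$ for some $\sigma\in W$, which is then
unique. The conjecture of \cite{FL} is the case $r_1=\dots=r_N=k$.

Feigin, Jimbo, Kedem, Loktev and Miwa proved \eqref{ALT} for $\g=\Sl_2$
(\cite{FJKLM2}, Theorem 3.2) and left the general case open. The same
identity for irreducible $\Sl_2$-modules in place of $W_{r_i}$ is in
\cite{FJKLM1}. B.~Feigin and E.~Feigin \cite{FF} showed that it reflects the
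vanishing of higher homology for fusion products. Kato and Loktev \cite{KL}
proved such a vanishing theorem for Weyl modules of every simple Lie algebra.
See also \cite{Ka} for the relation to Demazure modules of higher level.

The aim of this paper is to show that \eqref{ALT} is false in general.
\emph{For $\g=E_6$, $N=4$ and $r_1=\dots=r_4=k$, it fails for $k=24$ and for
all $k\ge26$, whatever the points $z_i$ are} (Theorem \ref{thm:main} and
Corollary \ref{cor:FL}). For example, if $k=24$ and $\nu=24\omega_1$, the
monomial $q^{136}e^{48\theta}$ has coefficient $0$ on the left and $1$ on the
right. The version with irreducible factors and the vanishing of higher
homology fail as well. Our argument uses both gradings. It does not decide
the identity obtained by setting $e^\Lambda=1$, nor the remaining types and
levels.

We proceed as follows. The component $\Lambda=4m\theta$, with
$m=\lfloor k/2\rfloor$, is the fusion product of four copies of $V(m\theta)$.
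A Levi subalgebra of type $D_5$ produces in it a copy of $V(3m\omega_1)$ in
degree $10m$. For \eqref{ALT} to hold, certain other components must exist,
either to cancel this one or to appear on the left hand side. We exclude them
by three inequalities between degree and weight. For the main one we realize
the dual space by functions of four points of the minimal nilpotent orbit.
A function of large order vanishes to high multiplicity where the four points
lie in a common subalgebra $\Sl_3$, and this is too strong a condition for the
weights in question.

Two of the ingredients are borrowed. The fact that three generic long root
elements generate $\Sl_3$ belongs to the theory of extremal elements
\cite{CSUW}. Bounding orders of vanishing by moving curves and by
differentiation is a standard method in the study of Seshadri constants
\cite{EKL}. We prove what we need of both.

In Section \ref{sec:2} we establish the inequalities. In Section \ref{sec:3}
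we apply them to \eqref{ALT}. The Appendix contains a degree bound for
$\Sl_3$.

\section{Fusion product of four $E_6$-modules}\label{sec:2}

\subsection{Three inequalities}\label{subsec:2.1}
From now on $\g$ is of type $E_6$, and $G$ is its adjoint group. The nodes
$1,3,4,5,6$ of the Dynkin diagram form a chain, and $2$ is joined to $4$.
Then $\theta=\omega_2$, $h^\vee=12$, and
\begin{gather*}
|\omega_1|^2=|\omega_6|^2=\tfrac43,\quad |\omega_5|^2=\tfrac{10}3,\quad
(\omega_1,\omega_3)=(\omega_5,\omega_6)=\tfrac53,\quad
(\omega_1,\omega_6)=\tfrac23,\\
(\omega_1,\rho)=(\omega_6,\rho)=8,\quad(\omega_5,\rho)=15,\quad|\rho|^2=78.
\end{gather*}
The element $\omega_1$ defines a grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$.
The subalgebra $\lev=[\g_0,\g_0]$ is of type $D_5$. The subalgebras
$\g_{\pm1}$ are abelian, and are the half-spin modules of $\lev$. We have
$e_\theta\in\g_1$. Let $G_0\subset G$ be the connected subgroup with Lie
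algebra $\g_0$. We write $\xi[n]=\xi\otimes t^n$.

Fix $m\ge1$ and distinct $z_1,\dots,z_4$, and set
\[
T=V(m\theta)(z_1)\otimes\cdots\otimes V(m\theta)(z_4),\qquad
\F=\bigoplus_d\F_d=\gr T,
\]
with cyclic vector $v_{m\theta}^{\otimes4}$.

\begin{thm}\label{thm:ineq}
Let $\mu$ be a weight of $\F_d$.
\begin{enumerate}
\item For every real weight $\eta$ we have
$d+(\mu,\eta)\le m(16+|\eta|^2/2)$.
\item For $\eta=\omega_1+\omega_3$ and for $\eta=\omega_5+\omega_6$ we have
$d+(\mu,\eta)\le19m$.
\item We have $d+(\mu,\omega_1)\le14m$. Equality holds only for
$\mu=3m\omega_1$ and $d=10m$, and this weight space is one-dimensional.
\end{enumerate}
\end{thm}

The three parts are proved in subsections \ref{subsec:2.2},
\ref{subsec:2.4} and \ref{subsec:2.7}.

\begin{cor}\label{cor:socle}
The module $V(3m\omega_1)$ occurs exactly once in $\F_{10m}$, and this copy
is annihilated by $\g\otimes t\C[t]$.
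\end{cor}
\begin{proof}
The operators in $\gn_+$ and in $\g\otimes t\C[t]$ do not decrease
$d+(\mu,\omega_1)$, and they change $(\mu,d)$. Hence they kill the weight
space in (iii).
\end{proof}

\subsection{Comparison with Demazure modules}\label{subsec:2.2}
For a simply laced simple Lie algebra and a dominant weight $\lambda$, let
$D(m,\lambda)$ be the level $m$ Demazure module generated over the current
algebra by an extremal vector of weight $m\lambda$. It has $V(m\lambda)$ as a
quotient, and is equal to it when $\lambda$ is minuscule (\cite{FoL},
Corollary 1). By \cite{FoL}, Theorem C, for any distinct parameters
\begin{equation}\label{Dem}
D(m,\lambda)*D(m,\lambda)*D(m,\lambda)*D(m,\lambda)\simeq D(m,4\lambda).
\end{equation}
The isomorphism matches the cyclic vectors, so it is graded.

If $4\lambda$ is in the root lattice, then $D(m,4\lambda)$ lies in the
integrable vacuum module of level $m$ and contains the vacuum vector. Its
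part of degree $d$ has energy $E=8m|\lambda|^2-d$. A weight $\mu$ occurring
in energy $E$ is a sum of at most $E$ roots, and satisfies $|\mu|^2\le2mE$
(\cite{Kac}, Proposition 11.4).

\begin{proof}[Proof of Theorem \ref{thm:ineq} (i)]
By \eqref{Dem}, $\F$ is a quotient of $D(m,4\theta)$. Hence
$d\le16m-|\mu|^2/2m$. Add to this the inequality
$(\mu,\eta)\le|\mu|^2/2m+m|\eta|^2/2$.
\end{proof}

We call $b=4m-(\mu,\omega_1)\in\Z_{\ge0}$ the \emph{depth} of a weight $\mu$
of $T$.

\begin{lem}\label{lem:levi}
Let $\mu$ be a weight of $\F_d$ of depth $0$. Then $d\le10m$, and
$\mu-3m\omega_1$ is a sum of at most $10m-d$ roots of $\lev$. The depth zero
part of $\F_{10m}$ is one-dimensional.
\end{lem}
\begin{proof}
We have $F^dT=U(\gn_-[t])_{\le d}\,v_{m\theta}^{\otimes4}$, and $\g_{-1}[t]$
increases the depth. Hence the depth zero part of $\F$ is the fusion product
over $\lev[t]$ of four copies of $U(\lev)v_{m\theta}$. The restriction
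$\lambda$ of $\theta$ to $\lev$ is a half-spin weight. It is minuscule,
$|\lambda|^2=5/4$, and $4\lambda$ is in the root lattice. Apply \eqref{Dem}
to $\lev$, and note that $3m\omega_1$ is the weight of depth $0$ which
restricts to zero on $\lev$.
\end{proof}

\subsection{Dual space}\label{subsec:2.3}
Let $\Oo=Ge_\theta$ be the minimal nilpotent orbit. It is a smooth cone with
closure $\Oo\cup\{0\}$. Realize $V(m\theta)$ as the span of the powers
$x^m\in S^m\g$, $x\in\Oo$. We identify $\varphi\in T^*$ with the function
\[
\varphi(x_1,\dots,x_4)=\br{\varphi,x_1^m\otimes\cdots\otimes x_4^m}
\]
on $\Oo^4$. Its \emph{order} $\ord\varphi$ is the least $d$ such that
$\varphi(F^dT)\ne0$, with $\ord0=\infty$. The order is $G$-invariant. The
function $\partial_{\xi[n]}\varphi=\varphi\circ\xi[n]$ is the derivative of
$\varphi$ along the vector field $(z_i^n[\xi,x_i])_i$, and
\begin{equation}\label{ordder}
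\ord\partial_{\xi[n]}\varphi\ge\ord\varphi-n .
\end{equation}
We say that $\varphi$ has weight $\mu$ (resp.\ depth $b$) if it vanishes on
the weight spaces of $T$ of all other weights (resp.\ depths). Then $\mu$ is
a weight of $\F_d$ if and only if some $\varphi$ of weight $\mu$ has order
$d$.

Let $S=G_0e_\theta\subset\g_1$. This orbit contains all root vectors in
$\g_1$. For $s=(s_1,\dots,s_4)\in S^4$ define a polynomial on $\g_{-1}^4$ by
\[
\varphi_s(\beta_1,\dots,\beta_4)
=\varphi(e^{\ad\beta_1}s_1,\dots,e^{\ad\beta_4}s_4).
\]
It has the following properties.
\begin{itemize}
\item If $\varphi$ has depth $b$, then $\varphi_s$ is homogeneous of
degree $b$.
\item If $\varphi\neq0$, then $\varphi_s\ne0$ for generic $s$, because
$e^{\ad\g_{-1}}S$ is dense in $\Oo$.
\item $\varphi_s$ is invariant under translations by the subspace
\[
Z_s=\{\beta\in\g_{-1}^4\mid[\beta_i,s_i]=0\text{ for all }i\}.
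\]
\item For $\xi\in\g_{-1}$, the polynomial $(\partial_{\xi[n]}\varphi)_s$ is
the derivative of $\varphi_s$ along the vector
$(z_1^n\xi,\dots,z_4^n\xi)$. We denote this vector also by $\xi[n]$.
\end{itemize}
The last two hold because $\g_{-1}$ is abelian.

\subsection{Proof of Theorem \ref{thm:ineq} (ii)}\label{subsec:2.4}
By the diagram automorphism it suffices to take $\eta=\omega_1+\omega_3$.
The sixteen roots $\gamma$ of $\g_1$ are the weights of a half-spin module.
Label them by the even subsets of $\{1,\dots,5\}$, with
$\alpha_1=\emptyset$. Then
\[
(\gamma,\eta)=1+|\gamma|/2,\qquad
(\gamma,\delta)=2-|\gamma\triangle\delta|/2 .
\]

We claim that for generic $s$ the space $\g_{-1}^4$ is spanned by $Z_s$ and
the vectors $f_\gamma[n]$ with $0\le n\le(\gamma,\eta)$. Since $\dim Z_s$ is
constant, it is enough to find one such $s$. Take $s_i=e_{\delta_i}$ with
$\delta_i=\{1,\dots,5\}\setminus\{i\}$, $1\le i\le4$. We have
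$[f_\gamma,s_i]=0$ when $|\gamma\triangle\delta_i|=4$. For $\gamma=\emptyset$
this holds for all $i$. For $|\gamma|=2$ it holds for each $i\in\gamma$,
hence for at least one $i\le4$. Thus in all cases it fails for at most
$(\gamma,\eta)+1$ indices $i$. By Lagrange interpolation, combinations of the
$f_\gamma[n]$ with $n\le(\gamma,\eta)$ take arbitrary values in
$\C f_\gamma$ at these indices. This proves the claim.

Let $\varphi$ have weight $\mu$, depth $b$ and order $d$. By the claim, some
derivative
$\psi=\partial_{f_{\gamma_1}[n_1]}\cdots\partial_{f_{\gamma_b}[n_b]}\varphi$
with $n_a\le(\gamma_a,\eta)$ is nonzero. Its weight
$\mu'=\mu+\sum_a\gamma_a$ has depth $0$. Let $d'=\ord\psi$. By
\eqref{ordder} we have $d+(\mu,\eta)\le d'+(\mu',\eta)$. Every root $\alpha$
of $\lev$ satisfies $(\alpha,\eta)\le1$, and $(3m\omega_1,\eta)=9m$. So
Lemma \ref{lem:levi} gives $(\mu',\eta)\le9m+10m-d'$, as required. \qed

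\subsection{Quadruples contained in $\Sl_3$}\label{subsec:2.5}
Let $\ga\simeq\Sl_3$ be the subalgebra with simple roots $\alpha_2$ and
$\theta-\alpha_2$. Its highest root is $\theta$. Its minimal orbit
$\Oo'\subset\Oo$ consists of the matrices $v\otimes\ell\neq0$ with
$v\in\C^3$, $\ell\in(\C^3)^*$ and $\ell(v)=0$. Let $\Aa$ be the closure of
$G\cdot(\Oo')^4$ in $\Oo^4$.

\begin{prop}\label{prop:mult}
\leavevmode
\begin{enumerate}
\item The set $G\cdot(\Oo')^3$ is dense in $\Oo^3$.
\item If $\ord\varphi\ge10m+b$, then $\varphi$ vanishes with multiplicity at
least $b$ at every point of $\Aa$.
\end{enumerate}
\end{prop}
\begin{proof}
As an $\ga$-module,
$\g=\ga\oplus\mathfrak c\oplus(\C^3\otimes J)\oplus((\C^3)^*\otimes J^*)$,
where $\mathfrak c$ and $J$ are trivial. At $y=v\otimes\ell\in\Oo'$ we have
\[
T_y\Oo=[\g,y]=T_y\Oo'\oplus(v\otimes J)\oplus(\ell\otimes J^*).
\]
The element $v'\otimes j\in\C^3\otimes J$ produces the tangent vector
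$-\ell(v')\,v\otimes j$, and dually for $(\C^3)^*\otimes J^*$. For three
generic points $y_i=v_i\otimes\ell_i$, the $\ell_i$ are linearly independent,
and so are the $v_i$. Hence $G\times(\Oo')^3\to\Oo^3$ is a submersion there.
This proves (i).

For a generic $y\in(\Oo')^4$ the four vectors $(\ell_i,z_i\ell_i)$ are
linearly independent, since this is so when $\ell_1,\ell_2,\ell_3$ is a basis
and $\ell_4=\ell_1$. The same holds for the $(v_i,z_iv_i)$. Therefore the map
\[
\Pi:\g\times\g\times(\Oo')^4\to\Oo^4,\qquad
(\xi,\xi',y')\mapsto(e^{\ad\xi}e^{z_i\ad\xi'}y'_i)_i
\]
is a submersion at $(0,0,y)$. We have
\[
\varphi(\Pi(\xi,\xi',y'))=\sum_{n\ge0}\frac1{n!}
\bigl(\partial_{\xi'[1]}^{\,n}(\varphi\circ e^{\ad\xi})\bigr)(y').
\]
For $n<b$ the $n$-th function on the right has order greater than $10m$. In
particular it kills $U(\ga[t])_{\le10m}\,v_{m\theta}^{\otimes4}$. By
Proposition \ref{prop:app} this space is $(U(\ga)v_{m\theta})^{\otimes4}$, so
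the function vanishes on $(\Oo')^4$. The remaining terms have degree at least
$b$ in $\xi'$. Hence $\varphi$ has multiplicity at least $b$ at $y$. The same
applies to $\varphi\circ g$ for all $g\in G$. Since multiplicity is upper
semicontinuous, (ii) follows.
\end{proof}

For $s\in S^4$ set
\[
\Gamma_s=\{\beta\in\g_{-1}^4\mid(e^{\ad\beta_i}s_i)_i\in\Aa\},
\]
and let $K_s$ be the linear span of $\Gamma_s$ and $Z_s$.

\begin{cor}\label{cor:inv}
If $\varphi$ has depth $b$ and order at least $10m+b$, then $\varphi_s$ is
invariant under translations by $K_s$.
\end{cor}
\begin{proof}
Let $\beta\in\Gamma_s$. By Proposition \ref{prop:mult} (ii), the polynomial
$\varphi_s(\beta+\beta')$ has no terms of degree less than $b$ in $\beta'$.
As $\varphi_s$ is homogeneous of degree $b$, this means that
$\varphi_s(\beta+\beta')=\varphi_s(\beta')$.
\end{proof}

\subsection{The space $K_s$}\label{subsec:2.6}
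To find vectors in $K_s$ we use the decomposition of $E_6$ under
$\Sl_6\oplus\Sl_2$. Let $U$ have basis $e_1,\dots,e_4$, and let $A$ and $C$
be planes with symplectic forms $\br{\,,\,}$. Then
\[
\g=\Sl(U\oplus A)\oplus\Sl(C)\oplus\bigl(\Lambda^3(U\oplus A)\otimes C\bigr).
\]
Define $o\in\Lambda^2A$ by $a\wedge a'=\br{a,a'}o$. For $a\in A$ let $a^\vee$
be the linear form $\br{a,\cdot}$, extended by zero on $U$.

The element of $\Sl(U\oplus A)$ acting as $1/3$ on $U$ and $-2/3$ on $A$ has
eigenvalues $0,\pm1$ on $\g$. It is therefore conjugate to $\omega_1$ or
$\omega_6$, and after applying an automorphism we may assume that it is
$\omega_1$. Then
\[
\g_1=(U\otimes A^*)\oplus(\Lambda^3U\otimes C),\qquad
\g_{-1}=(A\otimes U^*)\oplus((U\wedge o)\otimes C),
\]
and $S$ contains the rank one elements of $U\otimes A^*$. We call $s\in S^4$
\emph{standard} if
\[
s_i=e_i\otimes a_i^\vee,\qquad\br{a_i,a_j}\ne0\quad(i\ne j).
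\]

\begin{lem}\label{lem:dense}
The $G_0$-translates of standard quadruples are dense in $S^4$.
\end{lem}
\begin{proof}
We check that the map $(g,a_1,\dots,a_4)\mapsto gs$ has surjective
differential at $g=1$. We have
\[
T_{s_i}S=[\g_0,s_i]
=U\otimes a_i^\vee+e_i\otimes A^*+(e_i\wedge\Lambda^2U)\otimes C .
\]
The first two summands are reached, independently for each $i$, by changing
the basis of $U$ and moving $a_i$. Let $\{h,i,j,l\}=\{1,2,3,4\}$. The element
$(e_h\wedge e_j\wedge a_l)\otimes c$ of $\g_0$ commutes with $s_h,s_j,s_l$,
and moves $s_i$ by a nonzero multiple of
$(e_h\wedge e_j\wedge e_i)\otimes c$. This gives the third summand.
\end{proof}

\begin{lem}\label{lem:cone}
Let $s$ be standard, $\tau\in\C$, and $c_2,c_3\in C$ with $\br{c_2,c_3}=1$.
Then $\Gamma_s$ contains
\[
\beta=\bigl(\tau\,a_1\otimes e_1^*,\ (e_4\wedge o)\otimes c_2,\
(e_4\wedge o)\otimes c_3,\ 0\bigr).
\]
\end{lem}
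\begin{proof}
Let $E=\C e_1\oplus\C e_2\oplus\C e_3\oplus A$. For $\alpha\in\Lambda^2E$ we
abbreviate $(e_4\wedge\alpha)\otimes c$ to $\alpha\otimes c$. The brackets of
such elements span $\Hom(E,\C e_4)$, which is isomorphic to $\Lambda^4E$ as
an $\Sl(E)$-module. By equivariance under $\Sl(E)\oplus\Sl(C)$, we can scale
this isomorphism so that
\[
[\alpha\otimes c,\alpha'\otimes c']=\br{c,c'}\,\alpha\wedge\alpha'.
\]
Write $e_{123}=e_1\wedge e_2\wedge e_3$. Then $s_4$ is a nonzero multiple of
$e_{123}\wedge a_4$.

Put $v=e_1+\tau a_1$ and $x_i=e^{\ad\beta_i}s_i$. Since
$s_io=-e_i\wedge a_i$, we have
\[
x_1=v\otimes a_1^\vee,\qquad
x_i=e_i\otimes a_i^\vee+(e_i\wedge a_i)\otimes c_i\quad(i=2,3).
\]
We must show that $(x_1,x_2,x_3,s_4)\in\Aa$. Set
\begin{align*}
y_i&=\tau\,e_i\otimes a_1^\vee+(e_i\wedge v)\otimes c_i\qquad(i=2,3),\\
y&=(e_2\wedge e_3)\otimes(c_2-c_3)-e_2\wedge e_3\wedge o .
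\end{align*}
Using $a_i^\vee(e_j)=0$ and $a_i^\vee(v)=\tau\br{a_i,a_1}$, we find
\begin{align*}
[x_1,x_i]&=\br{a_1,a_i}\,y_i,&
[x_2,y_3]&=\tau\br{a_2,a_1}\,y+e_{123}\wedge a_2,\\
[x_2,x_3]&=\br{a_2,a_3}\,y,&
[y_2,x_3]&=\tau\br{a_1,a_3}\,y-e_{123}\wedge a_3,
\end{align*}
and $[x_1,y_i]=[y_2,y_3]=0$. Thus $[x_2,x_3]$, $[y_2,x_3]$, $[x_2,y_3]$ form
a basis of the space $Y=\C y\oplus(e_{123}\wedge A)$. This space contains
$s_4$ and commutes with $x_2$ and $y_2$.

For an arbitrary triple $(x_1,x_2,x_3)\in\Oo^3$, numbers $t_2,t_3,t_4$ and
$t_0\ne0$, define
\[
x_i'=e^{t_i\ad x_1}x_i\quad(i=2,3),\qquad x=t_0\,e^{t_4\ad x_2'}x_3'.
\]
Then $(x_1,x_2,x_3,x)\in\Aa$. This is clear for a triple in
$G\cdot(\Oo')^3$, and follows in general from Proposition
\ref{prop:mult} (i). For our triple, $x_i'=x_i+t_i'y_i$ with arbitrary
$t_i'\in\C$. Hence
\[
[x_2',x_3']=[x_2,x_3]+t_2'[y_2,x_3]+t_3'[x_2,y_3],\qquad
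x=t_0\bigl(x_3'+t_4[x_2',x_3']\bigr).
\]
Letting $t_0\to0$ with $t_0t_4$ fixed, we see that the fourth point may be
any nonzero multiple of $[x_2',x_3']$. These multiples are dense in $Y$, so
it may also be $s_4$.
\end{proof}

\begin{prop}\label{prop:span}
Let $s$ be standard.
\begin{enumerate}
\item We have $\xi[1]\in K_s$ for all $\xi\in(U\wedge o)\otimes C$.
\item For generic $a_1,\dots,a_4$, the space $\g_{-1}^4$ is spanned by $K_s$
and the vectors $\xi[1]$, $\xi\in\g_{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take differences of the vectors in Lemma \ref{lem:cone}, changing $\tau$ or
replacing $c_2$ by $c_2+c_3$. The lemma holds for any permutation of the
indices. It follows that, in the $i$-th copy of $\g_{-1}$, the space $K_s$
contains $a_i\otimes e_i^*$ and $(e_j\wedge o)\otimes C$ for $j\ne i$. In the
same copy, $Z_s$ contains $a_i\otimes e_j^*$ for $j\ne i$, and
$(e_i\wedge o)\otimes C$. Hence
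\begin{equation}\label{Ks}
K_s\supset\bigoplus_{i=1}^4
\bigl((a_i\otimes U^*)\oplus((U\wedge o)\otimes C)\bigr),
\end{equation}
which proves (i).

The set $\Gamma_s$ is nonempty, and is stable under translation by $\xi[0]$
because $\Aa$ is $G$-stable. So $\xi[0]\in K_s$ for all $\xi\in\g_{-1}$. The
quotient of $\g_{-1}^4$ by the right hand side of \eqref{Ks} is $(U^*)^4$.
The image there of $(a\otimes e_j^*)[0]+(a'\otimes e_j^*)[1]$ is
$(\br{a_i,a+z_ia'}\,e_j^*)_i$. These images span $(U^*)^4$ if the four
vectors $(a_i,z_ia_i)$ form a basis of $A\oplus A$. This is an open
condition, and it holds when $a_1=a_2$ and $a_3=a_4$ form a basis of $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq} (iii)}\label{subsec:2.7}
For a weight of depth $b$ the inequality reads $d\le10m+b$. The case $b=0$ is
covered by Lemma \ref{lem:levi}. The same lemma shows that the functions of
depth $0$ and order at least $10m$ form a line $\C u$. This line is
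$G_0$-stable. By Lemma \ref{lem:dense}, $u$ is therefore nonzero at some
standard quadruple.

It remains to show that no $\varphi\ne0$ has depth $b\ge1$ and order at least
$10m+b$. Suppose that one exists, and take $b$ minimal. Its
$G_0$-translates have the same depth and order. So by Lemma \ref{lem:dense}
we may assume that $\varphi_s\ne0$ for a generic standard $s$. The polynomial
$\varphi_s$ is not constant, and it is $K_s$-invariant by Corollary
\ref{cor:inv}. By Proposition \ref{prop:span} (ii), there is $\xi\in\g_{-1}$
with $\partial_{\xi[1]}\varphi\ne0$. This function has depth $b-1$ and order
at least $10m+b-1$. Minimality forces $b=1$, and so
\[
\partial_{\xi[1]}\varphi=\ell(\xi)\,u\qquad(\xi\in\g_{-1})
\]
for a nonzero linear form $\ell$.

Fix a nonzero $\xi\in(U\wedge o)\otimes C$. For $g\in G_0$ we have
\[
\partial_{\xi[1]}(\varphi\circ g)=\ell(g\xi)\,u\circ g .
\]
The left hand side vanishes at every standard quadruple, by Corollary
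\ref{cor:inv} and Proposition \ref{prop:span} (i). The function $u\circ g$ is
a nonzero multiple of $u$, so it does not. Hence $\ell(g\xi)=0$ for all
$g\in G_0$. Since $\g_{-1}$ is irreducible, $\ell=0$. This is a
contradiction. \qed

\section{Character of $\widehat E_6$ spaces of coinvariants}\label{sec:3}

In this section $N=4$, and $m,k$ are integers such that
\begin{equation}\label{range}
2m\le k\le3m-12 .
\end{equation}
We set
\begin{equation}\label{data}
j=3m-k-12,\qquad\nu=(k-j)\omega_1+j\omega_6,\qquad D=10m+2j+16 .
\end{equation}
Then $0\le j\le m-12$, so $\nu$ is dominant of level $k$. The number
$\kappa=k+12$ satisfies
\begin{equation}\label{kappa}
\kappa+j=3m,\qquad\kappa\ge2m+12\ge2j+36 .
\end{equation}

\subsection{Spaces of coinvariants}\label{subsec:3.1}
The projections of $w$ to the submodules $M_\Lambda$ are its weight
components, so they lie in $F^0M$. Hence $M=\bigoplus M_\Lambda$ is a direct
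sum of filtered modules, each filtered from its own cyclic vector.

\begin{lem}\label{lem:red}
Let $r_1,\dots,r_4\in\{2m,2m+1\}$, with $r_i\le k$.
\begin{enumerate}
\item We have $\gr M_{4m\theta}=\F$.
\item The coefficient of $q^de^{4m\theta}$ in $\ch\gr\Cc_\nu$ is at most
$[\F_d:V(\nu)]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda_1+\dots+\lambda_4=4m\theta$ with $\lambda_i$ dominant of level
at most $r_i$. Since $\theta$ is a fundamental weight,
$\lambda_i=m_i\theta$ with $m_i\in\Z_{\ge0}$. The level condition gives
$m_i\le m$, so all $m_i=m$. This proves (i).

We have $(L_\nu)_{\le d}=U(\g[t])_{\le d}V(\nu)^*$. Thus the image of
$(L_\nu)_{\le d}\otimes w$ in \eqref{coinv} equals that of
$V(\nu)^*\otimes F^dM$. So $\gr^d\Cc_\nu$ is a quotient of the
$\g$-coinvariants of $V(\nu)^*\otimes\gr^dM$, compatibly with $\Lambda$.
Now (ii) follows from (i).
\end{proof}

\subsection{The terms of the alternating sum}\label{subsec:3.2}
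Let $\sigma_0=w_0^\lev w_0$, where $w_0^\lev$ and $w_0$ are the longest
elements of the Weyl groups of $\lev$ and $\g$. Its length is $36-20=16$, and
\[
\sigma_0\rho=\rho-12\omega_1,\qquad\sigma_0\omega_1=\omega_6-\omega_1 .
\]
With $\zeta=\rho+j\omega_1$ we obtain
\begin{equation}\label{two}
\nu+\rho=\kappa\omega_1+\sigma_0\zeta,\qquad
3m\omega_1+\rho=\kappa\omega_1+\zeta .
\end{equation}
Hence the weights $\mu$ in \eqref{ALT} are the dominant weights of the form
\[
\mu+\rho=\kappa\varpi+\sigma\zeta,\qquad\varpi\in\omega_1+Q,\quad\sigma\in W.
\]
Here $\varpi$ is dominant, because $|(\sigma\zeta,\alpha)|\le11+j<\kappa$ for
every root $\alpha$. Write $|\varpi|^2=2n+4/3$ with $n\in\Z_{\ge0}$. Since
$(\omega_1,\sigma_0\zeta)=-8-2j/3$, we have
\begin{equation}\label{dmu}
d(\mu)=\kappa n+(\varpi,\sigma\zeta)+8+2j/3 .
\end{equation}
By \eqref{two} and \eqref{dmu}, the weight $3m\omega_1$ occurs in
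\eqref{ALT} with sign $+1$ and with $d(3m\omega_1)=2j+16=D-10m$.

\begin{prop}\label{prop:unique}
Let $\mu$ be one of the weights in \eqref{ALT}, and $d=D-d(\mu)$. If $\mu$ is
a weight of $\F_d$, then $\mu=3m\omega_1$.
\end{prop}
\begin{proof}
By \eqref{dmu}, for any $\eta$ we have
\begin{equation}\label{star}
d+(\mu,\eta)=10m+\kappa\bigl((\varpi,\eta)-n\bigr)
+(\eta-\varpi,\sigma\zeta)-(\eta,\rho)+8+\tfrac43j .
\end{equation}
The only dominant weights in $\omega_1+Q$ with $n\le1$ are $\omega_1$ and
$\omega_5$. We treat three cases.
\medskip

\noindent{\bf Case $\varpi=\omega_1$.}\quad
For $\eta=\omega_1$, the right hand side of \eqref{star} is
$10m+\frac43(\kappa+j)=14m$. Theorem \ref{thm:ineq} (iii) gives
$\mu=3m\omega_1$.
\medskip

\noindent{\bf Case $\varpi=\omega_5$.}\quad
Take $\eta=\omega_5+\omega_6$, so that $(\varpi,\eta)=5$ and
$(\eta,\rho)=23$. Put $c=(\omega_6,\sigma\omega_1)$. As
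$(\omega_6,\sigma\rho)\ge-8$, Theorem \ref{thm:ineq} (ii) and \eqref{star}
give $4\kappa-23+(c+\frac43)j\le9m=3\kappa+3j$. That is,
\[
\kappa\le23+(\tfrac53-c)j .
\]
The possible values of $c$ are $\frac23,-\frac13,-\frac43$. The first two
contradict \eqref{kappa}. If $c=-\frac43$, then \eqref{kappa} gives
$j\ge13$, and $\sigma\omega_1=-\omega_6$. But then
$(\mu+\rho,\alpha_6)=(\sigma\rho,\alpha_6)-j\le11-j<0$, so $\mu$ is not
dominant.
\medskip

\noindent{\bf Case $n\ge2$.}\quad
Take $\eta=2\varpi+\sigma\omega_1$, and put
$c=(\varpi,\sigma\omega_1)+\frac83$. Then $(\varpi,\eta)=4n+c$ and
$|\eta|^2=8n+4c-4$. Using $\kappa+j=3m$, we rewrite \eqref{star} as
\[
d+(\mu,\eta)=10m+3n\kappa+3mc+16+(\varpi,\sigma\rho)-(\eta,\rho).
\]
By Theorem \ref{thm:ineq} (i) this is at most $m(14+4n+2c)$. Since
$(\sigma\omega_1,\rho)\le8$, we get
\[
3n\kappa+m(c-4n-4)\le(\eta,\rho)-(\varpi,\sigma\rho)-16<3|\varpi||\rho| .
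\]
From $n\ge2$ we have $|\varpi|\ge2|\omega_1|$. Hence
$|\eta|^2\ge9|\omega_1|^2=12$, that is, $c\ge4-2n$. The left hand side is
therefore at least $3n(\kappa-2m)\ge36n$. It follows that
$144n^2<|\varpi|^2|\rho|^2=156n+104$, which is false for $n\ge2$.
\end{proof}

\subsection{Failure of the character formula}\label{subsec:3.3}

\begin{thm}\label{thm:main}
Let $\g$ be of type $E_6$, and let $z_1,\dots,z_4$ be any distinct complex
numbers. Assume \eqref{range}, let $r_1,\dots,r_4\in\{2m,2m+1\}$ with
$r_i\le k$, and define $\nu$ and $D$ by \eqref{data}. Then the coefficient of
$q^De^{4m\theta}$ is $0$ on the left hand side of \eqref{ALT} and $1$ on the
right hand side.
\end{thm}
\begin{proof}
Proposition \ref{prop:unique} with $\mu=\nu$ shows that $V(\nu)$ does not
occur in $\F_D$. By Lemma \ref{lem:red} (ii), the coefficient on the left is
$0$. By Lemma \ref{lem:red} (i) and Proposition \ref{prop:unique}, only
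$\mu=3m\omega_1$ contributes on the right. Its contribution is
$[\F_{10m}:V(3m\omega_1)]$, which is $1$ by Corollary \ref{cor:socle}.
\end{proof}

\begin{cor}\label{cor:FL}
For $\g=E_6$, $N=4$ and $r_1=\dots=r_4=k$, the formula \eqref{ALT} fails if
$k=24$ or $k\ge26$.
\end{cor}
\begin{proof}
For these $k$, the number $m=\lfloor k/2\rfloor$ satisfies \eqref{range}.
\end{proof}

The proof involves only the summand $V(m\theta)^{\otimes4}$ of $M$. So it
also shows that the alternating sum formula for irreducible factors of level
at most $k$ fails in the whole range \eqref{range}. In the same way, the
vanishing theorems of \cite{FF} and \cite{KL} do not extend to all fusion
products of such factors.

\begin{cor}
Under the assumption \eqref{range}, we have
$H_{16}(\g[t],\g;L_\nu\otimes\F)\ne0$.
\end{cor}
\begin{proof}
The parabolic BGG resolution of $L_\nu$ is a projective resolution relative
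to $\g$ (see \cite{KL}, Section 1). So the homology is computed by a complex
whose terms are the spaces $\Hom_\g(V(\mu),\F)$, for $\mu$ as in \eqref{ALT},
with grading shifted by $d(\mu)$. The homological degree of a term is the
number of hyperplanes $(x,\alpha)=i\kappa$, $\alpha>0$, $i\in\Z$, which
separate $\mu+\rho$ from $\nu+\rho$. In degree $D$, only the term
$\mu=3m\omega_1$ is nonzero. For this weight,
$\kappa<(\mu+\rho,\alpha)<2\kappa$ for the sixteen roots of $\g_1$, and
$0<(\mu+\rho,\alpha)<\kappa$ for the other positive roots.
\end{proof}

\appendix
\section{A degree bound for $\Sl_3$}

Here we prove the bound used in Proposition \ref{prop:mult}.

\begin{prop}\label{prop:app}
For $\Sl_3$ and any distinct $z_1,\dots,z_4$, the fusion product of four
copies of $V(m\theta)$ vanishes in degrees greater than $10m$.
\end{prop}
\begin{proof}
Suppose that a linear form $\varphi\ne0$ on $V(m\theta)^{\otimes4}$ kills
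$F^{10m}$.

{\it First Step}\,: We pass to polynomials. Choose coordinates $x,y,p$ on the
group of lower unitriangular matrices $g$ so that
\[
ge_\theta g^{-1}=(1,x,p)^{\mathsf T}\,(-p-xy,\ y,\ 1).
\]
Evaluation on $gv_{m\theta}$ identifies $V(m\theta)^*$ with the span of the
products of $m$ factors from $\{1,x,p\}$ and $m$ factors from
$\{1,y,p+xy\}$. The lowest homogeneous parts of these products are the
monomials $x^ay^bp^c$ with $a,b\le m$ and $a+b+c\le2m$. There are
$(m+1)^3=\dim V(m\theta)$ such monomials, so they are the lowest parts of a
basis. Regard $\varphi$ as a polynomial in $x_i,y_i,p_i$ $(1\le i\le4)$, and
let $\varphi_0\neq0$ be its lowest homogeneous part. Then $\varphi_0$ has
degree at most $m$ in each $x_i$ and each $y_i$, and degree at most $2m$ in
each triple $(x_i,y_i,p_i)$.

Call a quadruple of power series in $\ve$ \emph{admissible} if it has the
form $(\sum_n\ve^nP_n(z_i))_i$ with polynomials $P_n$ of degree at most $n$.
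Admissible quadruples form a ring. Hence, if $(x_i)$, $(y_i)$, $(p_i)$ are
admissible, the corresponding matrices are
$g_i=\exp(\sum_n\ve^n\xi_n(z_i))$ with $\xi_n\in\gn_-[t]$ of degree at most
$n$. The coefficient of $\ve^n$ in $\bigotimes_ig_iv_{m\theta}$ then lies in
$F^n$. Therefore $\varphi(x,y,p)=O(\ve^{10m+1})$. Multiplying all twelve
series by a common constant preserves admissibility, so also
\begin{equation}\label{van}
\varphi_0(x,y,p)=O(\ve^{10m+1}).
\end{equation}

{\it Second Step}\,: We construct admissible curves. Only the coefficients of
$1,\ve,\ve^2$ are restricted. Let $h_i=\prod_{l\ne i}(z_i-z_l)^{-1}$. Four
numbers $u_i$ are the values at $z_i$ of a polynomial of degree at most $2$
if and only if $\sum_ih_iu_i=0$.

Choose $\tau\notin\{z_1,\dots,z_4\}$, and a polynomial $P$ of degree at most
$2$ which is nonzero at $\tau,z_1,\dots,z_4$. Put
$\sigma_i=P(z_i)/(z_i-\tau)$. Choose $a\in\C$, $\zeta\ne0$, and a polynomial
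$B$ of degree at most $1$ with $B(\tau)\ne0$. Set
\[
p_i=\frac{\ve(z_i-\tau)}{1-\ve\sigma_i},\qquad
x_i=a+\frac{\ve B(z_i)}{1-\ve\sigma_i}
+\frac{\delta_{i1}\,c\,\ve^2}{(1-\ve\sigma_1)(1-\ve\zeta)},
\]
where $c$ is defined by
\[
h_1c=-\sum_ih_iB(z_i)\sigma_i=\frac{B(\tau)P(\tau)}{\prod_i(\tau-z_i)}\ne0 .
\]
The second equality is Lagrange interpolation for $BP$. Define $y_i$ in the
same way as $x_i$, with independent parameters $a',\zeta',B'$. All three
quadruples are admissible.

By the degree bounds on $\varphi_0$, the product
\[
\varphi_0(x,y,p)\,(1-\ve\zeta)^m(1-\ve\zeta')^m
\prod_{i=1}^4(1-\ve\sigma_i)^{2m}
\]
is a polynomial in $\ve$. Its degree is at most $10m$, because $x_i,y_i,p_i$
are finite at $\ve=\infty$. By \eqref{van} it is zero. Thus $\varphi_0$
vanishes at the point $\ve=\infty$ of each of these curves.

{\it Last Step}\,: These points are dense in $\C^{12}$. Indeed,
\[
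\frac1{p_i(\infty)}=-\frac{P(z_i)}{(z_i-\tau)^2},\qquad
x_i(\infty)=\frac{R(z_i)}{P(z_i)}+\frac{\delta_{i1}\,c}{\sigma_1\zeta},
\]
where $R=aP-(t-\tau)B$. As $P$ varies, the vectors $(1/p_i(\infty))_i$ fill a
dense subset of the hyperplane $\sum_ih_i(z_i-\tau)^2u_i=0$. This hyperplane
moves with $\tau$, so the points $p(\infty)$ are dense in $\C^4$. Now fix
$\tau$ and $P$. Since $P(\tau)\neq0$, the polynomial $R$ runs over a dense
set of polynomials of degree at most $2$. This makes
$x_2(\infty),x_3(\infty),x_4(\infty)$ generic, and varying $\zeta$ makes
$x_1(\infty)$ generic. The same holds independently for $y(\infty)$. Hence
$\varphi_0=0$, a contradiction.
\end{proof}

\end{document}
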